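\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{fact}[proposition]{Fact}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\epsilon}
\def\supp{\operatorname{supp}}
\def\id{\mathrm{id}}

\begin{document}

\title[Monodromy and QC]{Monodromy obstructions to quasiconformal equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\subsection{Motivation}

According to \cite{FLDNGOP}, quasiconformal (QC) maps between noncompact geodesic Lie groups are quasiisometries (QI), unless the exponent of volume growth equals the Hausdorff dimension. This borderline case is called \emph{conformally liminal parabolic}. In \cite{PT}, P.~Pansu and F.~Tripaldi use the conformal cohomology of \cite{GT} to tell apart two diffeomorphic, conformally liminal parabolic manifolds with cocompact isometry groups, and they give a contact version of their result.

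Their examples come from two $16$-dimensional Carnot groups. Their argument involves the $L^{q,p}$ cohomology of Carnot groups \cite{PR}, a computer check of a Lie algebra cohomology, QI invariance theorems for liminal parabolicity and for $L^{q,p}$ cohomology and, in the contact case, the pullback theorem of \cite{KMX}.

We give a proof which needs none of these. It uses a single manifold, made of copies of $T^3\times\R$, and two actions of a free abelian group. The first action translates the copies. The second one also twists them by a hyperbolic automorphism of the torus. The reason why they differ is that, if $S$ is a shift on $\ell^p$, the operator $\mu S-1$ is invertible for $|\mu|\neq1$ but not for $\mu=1$. This effect of the monodromy was observed by J.~Lott for the $L^2$ cohomology of cyclic covers of mapping tori (Proposition 16 in \cite{Lott}).

\subsection{Results}

Here are Theorems 1.1 and 1.2 of \cite{PT}, with the dimensions and groups that our proof provides.

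\begin{theorem}\label{riemannian}
In dimension $n=4$, one can find Riemannian manifolds $M$ and $N$ with the following properties.
\begin{enumerate}
\item $\Z^4$ acts isometrically and cocompactly on each of them.
\item They have the same underlying smooth manifold.
\item Each of them is conformally liminal parabolic.
\item $L^{n,n/2}H^2(M)\neq0$, whereas $L^{n,n/2}H^2(N)=0$.
\end{enumerate}
There is no QC homeomorphism between $M$ and $N$.
\end{theorem}

\begin{theorem}\label{main}
In dimension $2n+1=7$, one can find contact subRiemannian manifolds $M$ and $N$ with the following properties.
\begin{enumerate}
\item $\Z^8$ acts isometrically and cocompactly on each of them.
\item They have the same underlying smooth contact manifold.
\item Each of them is conformally liminal parabolic.
\item In Rumin cohomology, $L^{2n+2,n+1}H^2(M)\neq0$, whereas\\ $L^{2n+2,n+1}H^2(N)=0$.
\end{enumerate}
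There is no QC homeomorphism between $M$ and $N$.
\end{theorem}

In both cases, $M$ and $N$ are moreover QI to each other. Unlike the manifolds of \cite{PT}, they are not simply connected, which the theorems do not require. Besides textbook material, two analytic results are quoted: the Poincar\'e lemma on a ball (Fact \ref{poincare}) and the QC invariance of the Dirichlet space of functions (Fact \ref{qc}).

\begin{remark}
The contact construction of \cite{PT} multiplies a Carnot group of dimension $m$ and homogeneous dimension $Q$ by a sphere of dimension $Q/2-m$. For the groups exhibited there, $m=16$ and $Q=28$, so this number is $-2$, and other groups seem to be needed. The present proof is not affected.
\end{remark}

\subsection{The construction}\label{construction}

\begin{definition}
Let $X$ be either a connected Riemannian manifold of dimension $Q\ge4$, or a connected contact subRiemannian manifold of dimension $Q-1\ge7$. In both cases, $Q$ is the Hausdorff dimension. Say $X$ is \emph{periodic} if it comes with a free, proper and cocompact action of $\Gamma=\Z^Q$ by smooth isometries.

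A \emph{cylinder} in a periodic manifold consists of a smooth loop $c$, a nontrivial element $\tau\in\Gamma$ and a smooth $1$-form $\beta$ such that
\begin{enumerate}
\item the loops $c_k=\tau^k c$, $k\in\Z$, are freely homotopic;
\item $d\beta$ has compact support;
\item $\int_{c_k}\beta=1$ for $k\gg0$ and $\int_{c_k}\beta=0$ for $k\ll0$.
\end{enumerate}
\end{definition}

The matrix
$$
A=\begin{pmatrix}0&0&1\\1&0&3\\0&1&0\end{pmatrix}\in SL_3(\Z)
$$
has characteristic polynomial $x^3-3x-1$, hence one eigenvalue in each of the intervals $(-2,-1)$, $(-1,0)$, $(1,2)$. It acts on $T^3=\R^3/\Z^3$ and preserves orientation. So it is isotopic to a diffeomorphism $\phi$ which is the identity on a closed ball $D\subset T^3$.

Let $W=T^3\times\R\times\Z^{Q-1}$, and call its components \emph{sheets}. For $\psi\in\{\id,\phi\}$, let $\Gamma=\Z\times\Z^{Q-1}$ act on $W$ by
$$
(k,z)\cdot(x,t,z')=(\psi^k(x),\,t+k,\,z'+z).
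$$
Pick disjoint closed $4$-balls $D_j^\pm$, $1\le j\le Q-1$, in the interior of $D\times[0,1]\times\{0\}$. The two actions agree near these balls, so the translates $\gamma D_j^\pm$ do not depend on $\psi$. Remove their interiors. For all $\gamma$ and $j$, connect the boundary of $\gamma D_j^+$ to that of $(\gamma+(0,e_j))D_j^-$ by a tube $S^3\times[0,1]$, where $(e_j)$ is the standard basis of $\Z^{Q-1}$. Use gluing maps which are translates of each other.

The result is a connected $4$-manifold $V$. Both actions extend to $V$, and they are free, proper and cocompact. We write $V_\psi$ for $V$ equipped with the action associated with $\psi$.

\subsection{Riemannian case}\label{riemcase}

Take $Q=4$, $M=V_{\id}$ and $N=V_\phi$, each with a metric lifted from its quotient. These are periodic manifolds. Properties (1) and (2) are clear, and (3) is Proposition \ref{liminal}.

Propositions \ref{wang} and \ref{vanishing} give $L^{Q,Q/2}H^2(N)=0$.

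On the other hand, $M$ contains a cylinder. Indeed, let $\theta$ be a closed $1$-form on $T^3$ which vanishes on $D$ and has integral $1$ along a loop $\sigma$ of $T^3\setminus D$. Let $h:\R\to\R$ be smooth, equal to $0$ for $t\le-1$ and to $1$ for $t\ge1$. Set $\beta=h(t)\theta$ on the sheet $z=0$, and $\beta=0$ on the other sheets and on the tubes. Take $c=\sigma\times\{0\}\times\{0\}$ and $\tau=(1,0)$. The loops $c_k$ belong to the continuous family $\sigma\times\{t\}\times\{0\}$, and $d\beta=h'(t)\,dt\wedge\theta$ has compact support.

By Proposition \ref{nonvanishing}, $L^{Q,Q/2}H^2(X)\neq0$ for every periodic manifold $X$ which is QC to $M$. The choice $X=M$ completes (4). The choice $X=N$ shows that $M$ and $N$ are not QC.

\subsection{Contact subRiemannian case}

Take $Q=8$. As in \cite{PT}, we get contact manifolds from cotangent bundles. Let $S^*V$ be the bundle of rays in $T^*V$. It has dimension $7=Q-1$ and a canonical contact structure, which is preserved by the lifts of both actions. Let $M=S^*V_{\id}$ and $N=S^*V_\phi$, each with a subRiemannian metric lifted from its quotient. These are periodic manifolds.

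Pull $\beta$ back to $M$, and lift the loops $\sigma\times\{t\}\times\{0\}$ by means of the covector $dt$. This gives a cylinder in $M$. The same four propositions now yield Theorem \ref{main}.

\subsection{Organization of the paper}

It remains to prove these propositions. The Riemannian and contact cases are treated together.
\begin{itemize}
\item Section \ref{degree1} shows that periodic manifolds are conformally liminal parabolic.
\item Section \ref{cohomology} contains the vanishing and nonvanishing criteria for conformal cohomology.
\item Section \ref{local} checks the vanishing criterion for the twisted action.
\end{itemize}

\section{Capacities of periodic manifolds}\label{degree1}

\subsection{Definitions}

We follow \cite{PT}. A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ if its integral along any rectifiable curve bounds the difference of the values of $u$ at the endpoints. The capacity $\mathrm{Cap}_Q(E,F)$ is the infimum of $\int g^Q$ over upper gradients of locally integrable functions $u$ with $u\ge1$ on $E$ and $u\le0$ on $F$. A set is \emph{escaping} if, after removal of any bounded subset, it still contains an unbounded connected set.

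A space of Hausdorff dimension $Q$ is \emph{conformally liminal parabolic} if
\begin{enumerate}
\item for every bounded set $E$, the infimum of $\mathrm{Cap}_Q(E,F)$ over sets $F$ with bounded complement is $0$;
\item $\mathrm{Cap}_Q(E,F)=+\infty$ for all escaping sets $E$ and $F$.
\end{enumerate}

\subsection{Charts}

Let $X$ be periodic. Its local model $G$ is $\R^Q$ or the Heisenberg group of dimension $Q-1$. Denote by $B(r)$ the ball of radius $r$ around the origin of $G$. Fix $\lambda\ge10$, large enough for Fact \ref{poincare} below.

Using dilations, Darboux's theorem in the contact case, and the compactness of $X/\Gamma$, we choose a $\Gamma$-invariant family of (contact) charts $\Phi:B(2\lambda)\to X$, finite modulo $\Gamma$, such that the sets $B=\Phi(B(1))$ cover $X$. We call these sets \emph{chart balls} and write $tB=\Phi(B(t))$. The sets $\lambda B$ have bounded overlap. On them, lengths, volumes and norms of forms agree with those of $G$ up to bounded factors.

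\subsection{A local estimate}

The next lemma is a form of the Sobolev embedding on spheres, compare Section 7 of \cite{HaK}. Since $E$ and $F$ need not be closed, we want it to hold at every point, so we include a proof. The averaging in its first step is due to N.~Varopoulos \cite{Var}.

\begin{lemma}\label{spheres}
Let $u$ be integrable on $B(10)\subset G$, with upper gradient $g$. Let $\eps=\|g\|_{L^Q(B(10))}<\infty$, and let $\bar u$ be the mean of $u$ on $B(3)$. Then, with $C$ depending only on $G$,
\begin{enumerate}
\item $\int_{B(3)}|u-\bar u|\le C\eps$;
\item there is $t\in(1,2)$ such that $|u-\bar u|\le C\eps$ everywhere on $\partial B(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Almost every pair $y,y'\in G$ is joined by a unique minimizing geodesic $[y,y']$. Let $\Delta$ be a ball of radius $s$ with $3\Delta\subset B(10)$. Write $y'=yh$, so that $[y,y']=y[e,h]$, and integrate first in $y$. Since right translations preserve volume,
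\begin{equation}\label{segment}
\frac{1}{|\Delta|^2}\int_\Delta\int_\Delta\Big(\int_{[y,y']}g\Big)\,dy\,dy'
\le\frac{2s\,|B(2s)|}{|\Delta|^2}\int_{3\Delta}g\le C\|g\|_{L^Q(3\Delta)}.
\end{equation}
The case $\Delta=B(3)$ gives (1).

Let $\nu$ be the image of the measure $g^Q\,dy$ on $B(10)$ under the distance to the origin. Its mass is $\eps^Q$. The weak type maximal inequality on $\R$ provides $t\in(1,2)$ such that $\nu([t-s,t+s])\le C\eps^Qs$ for all $s>0$.

Let $x\in\partial B(t)$. Set $\Delta_0=B(3)$ and $\Delta_k=B(x,2^{-k})$ for $k\ge1$. These balls are nested, consecutive ones have comparable volumes, and $\|g\|_{L^Q(3\Delta_k)}\le C2^{-k/Q}\eps$. Pick points $y_k\in\Delta_k$ uniformly and independently. The geodesics $[y_k,y_{k+1}]$ form a rectifiable curve from $y_0$ to $x$. By (\ref{segment}),
$$
|u(x)-\bar u|\le\mathbb{E}\,|u(x)-u(y_0)|\le\sum_{k\ge0}\mathbb{E}\int_{[y_k,y_{k+1}]}g\le C\eps\sum_{k\ge0}2^{-k/Q}.\qedhere
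$$
\end{proof}

\subsection{Liminal parabolicity}

\begin{proposition}\label{liminal}
Periodic manifolds are conformally liminal parabolic.
\end{proposition}

\begin{proof}
Let $\chi$ be a smooth compactly supported function whose $\Gamma$-translates add up to $1$. The map $\pi:X\to\R^Q$, $\pi(x)=\sum_\gamma\chi(\gamma^{-1}x)\gamma$, satisfies $\pi(\gamma x)=\pi(x)+\gamma$. It is therefore Lipschitz and proper, and preimages of unit cubes have bounded volume. The function $2-\log|\pi|/\log R$, truncated to $[0,1]$, has compact support, equals $1$ on $\{|\pi|\le R\}$, and has $Q$-energy $O((\log R)^{1-Q})$. This proves the first condition.

Suppose that the second one fails. Then there are unbounded connected sets $E,F$ and a locally integrable function $u$, with upper gradient $g\in L^Q$, such that $u\ge1$ on $E$ and $u\le0$ on $F$. For a chart ball $B$, let $a_B$ be the mean of $u$ on $3B$, computed in the chart, and let $\eps_B=\|g\|_{L^Q(10B)}$. Then $\sum_B\eps_B^Q<\infty$.

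Modulo $\Gamma$, there are finitely many pairs of overlapping chart balls. So Lemma \ref{spheres}(1) gives
\begin{equation}\label{overlap}
|a_B-a_{B'}|\le C(\eps_B+\eps_{B'})\quad\text{if }B\cap B'\neq\emptyset.
\end{equation}
An unbounded connected set which meets $B$ meets $\partial(tB)$ for all $t\in(1,2)$. So Lemma \ref{spheres}(2) gives
\begin{equation}\label{plates}
a_B\ge1-C\eps_B\ \text{ if $B$ meets $E$},\qquad a_B\le C\eps_B\ \text{ if $B$ meets $F$}.
\end{equation}

Fix a chart ball $B_0$. Extend $\gamma\mapsto a_{\gamma B_0}$ from $\Z^Q$ to a function $w$ on $\R^Q$, multilinear on each unit cube. Two chart balls at bounded distance are linked by a chain of boundedly many overlapping ones. Hence (\ref{overlap}) implies that $\nabla w\in L^Q(\R^Q)$, and that $w(\pi(x))-a_B\to0$ as $x\to\infty$ with $x\in B$.

The sets $\pi(E)$ and $\pi(F)$ are connected and unbounded, so they meet every large sphere $\Sigma_R=\{|y|=R\}$. By (\ref{plates}), $w$ oscillates by at least $1/2$ on $\Sigma_R$ when $R$ is large. We conclude with F.~Gehring's classical argument \cite{Gehring}. Since $Q>\dim\Sigma_R$, Morrey's inequality yields, for almost every large $R$,
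$$
2^{-Q}\le(\operatorname{osc}_{\Sigma_R}w)^Q\le CR\int_{\Sigma_R}|\nabla w|^Q.
$$
Dividing by $R$ and integrating contradicts $\nabla w\in L^Q$.
\end{proof}

\section{Conformal cohomology in degree $2$}\label{cohomology}

\subsection{Forms and periods}

In the contact case, ``form'' means Rumin form \cite{Rumin}. We only use degrees $\le3\le n$, where $Q=2n+2$. In this range, Rumin forms are ordinary forms modulo the differential ideal generated by contact forms, and Rumin's differential is induced by the usual one. We denote it by $d$ as well. In particular, every ordinary smooth form of such a degree defines a Rumin form.

In both settings, derivatives are taken in the sense of distributions, and
$$
L^{Q,Q/2}H^2(X)=\frac{\{\text{closed $2$-forms in }L^{Q/2}\}}{\{d\alpha\in L^{Q/2}\,;\,\alpha\text{ a $1$-form in }L^Q\}}.
$$

\begin{fact}[Section 4 of \cite{IL} for $\R^Q$, Theorem 1.2 of \cite{BFP} for Heisenberg groups]\label{poincare}
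Let $(k,p)=(1,Q)$ or $(2,Q/2)$. If $\lambda$ is large enough, every closed $k$-form $\omega\in L^p(B(\lambda))$ has a primitive $\alpha$ on $B(1)$ with
$$
\|\alpha\|_{L^Q(B(1))}\le C\|\omega\|_{L^p(B(\lambda))}.
$$
\end{fact}

By translating and dilating, one gets the same statement for all balls of $G$, with a constant that depends on the radius.

Thus a closed $1$-form $\alpha\in L^Q_{loc}$ has local primitives, which are unique up to constants. Continuing a primitive along a continuous loop $c$ changes it by a constant, the \emph{period} $\int_c\alpha$. The period is linear in $\alpha$ and depends only on the free homotopy class of $c$. For ordinary smooth closed forms, it is the usual one.

\begin{lemma}\label{periods}
Let $U\subset X$ be open and connected, and let $\alpha\in L^Q(U)$ be a closed $1$-form.
\begin{enumerate}
\item For every loop $c$ in $U$, $|\int_c\alpha|\le C(c,U)\|\alpha\|_{L^Q(U)}$.
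\item If $U$ is simply connected and $K\subset U$ is compact, $\alpha$ has a primitive $u$ on $U$ with $\|u\|_{L^Q(K)}\le C(K,U)\|\alpha\|_{L^Q(U)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $c$, or $K$, by a finite chain of overlapping small balls, taken in charts, whose $\lambda$-fold enlargements lie in $U$. Fact \ref{poincare} gives a primitive on each ball, with norm at most $C\|\alpha\|_{L^Q(U)}$. Near a given common point of two consecutive balls, these primitives differ by a constant, which obeys a similar bound. The period is a sum of such constants, whence (1). In case (2), continue the first primitive to $U$. On each ball, it differs from the local primitive by a sum of such constants.
\end{proof}

\subsection{A vanishing criterion}

The covering $X\to X/\Gamma$ and the regular representation of $\Gamma$ define a local system $\ell^p(\Gamma)$ on $X/\Gamma$. Given a $\Gamma$-invariant triangulation of $X$, the cohomology $H^\cdot(X/\Gamma;\ell^p(\Gamma))$ is that of the complex of $p$-summable simplicial cochains of $X$.

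The next proof is A.~Weil's proof of de Rham's theorem \cite{Weil}, with norms. For an $L^{q,p}$ version in all degrees, see \cite{Pcup}.

\begin{proposition}\label{vanishing}
Let $X$ be periodic and $p=Q/2$. If $H^2(X/\Gamma;\ell^p(\Gamma))=0$, then $L^{Q,p}H^2(X)=0$.
\end{proposition}

\begin{proof}
Choose an invariant triangulation so fine that the open star $U_i$ of each vertex $i$ lies in a chart ball $B_i$. The intersections $U_{ij}$, $U_{ijk}$ of these stars are contractible if the vertices span a simplex, and empty otherwise. Choose a smooth partition of unity $(\chi_i)$ with $\supp\chi_i\subset U_i$. For each edge, choose a compact set $K_{ij}\subset U_{ij}$ containing $\supp\chi_i\cap\supp\chi_j$, in such a way that $K_{ij}\cap K_{jk}\cap K_{ki}$ has nonempty interior for every triangle. All these choices are made equivariantly, so the constants below are uniform.

Let $\omega\in L^p$ be a closed $2$-form. Fact \ref{poincare} gives primitives $\alpha_i$ on $U_i$ with
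$$
m_i:=\|\alpha_i\|_{L^Q(U_i)}\le C\|\omega\|_{L^p(\lambda B_i)},
$$
so $(m_i)\in\ell^p$. Lemma \ref{periods}(2) gives functions $u_{ij}=-u_{ji}$ on $U_{ij}$ with
$$
du_{ij}=\alpha_i-\alpha_j,\qquad\|u_{ij}\|_{L^Q(K_{ij})}\le C(m_i+m_j).
$$
On $U_{ijk}$, the function $u_{ij}+u_{jk}+u_{ki}$ is a constant, of size at most $C(m_i+m_j+m_k)$. These constants form a $p$-summable $2$-cocycle. By assumption, it is the coboundary of a $p$-summable cochain $(b_{ij})$. Replace $u_{ij}$ with $u_{ij}-b_{ij}$. Now $u_{ij}+u_{jk}+u_{ki}=0$, and the norms $\|u_{ij}\|_{L^Q(K_{ij})}$ are still $p$-summable.

On $U_i$, set $v_i=\sum_k\chi_ku_{ik}$, where $u_{ii}=0$. Then $v_i-v_j=u_{ij}$ on $U_{ij}$. So the forms
$$
\alpha_i-dv_i=\sum_k(\chi_k\alpha_k-u_{ik}\,d\chi_k)
$$
patch together into a primitive $\alpha$ of $\omega$. The right hand side shows that the sequence $\|\alpha\|_{L^Q(\supp\chi_i)}$ belongs to $\ell^p\subset\ell^Q$. Hence $\alpha\in L^Q$.
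\end{proof}

\subsection{A QC invariant nonvanishing criterion}

As in \cite{PT}, QC is meant in the metric sense: the infinitesimal distortion of balls is uniformly bounded. We shall only need to pull back functions.

\begin{fact}[Theorems 9.8 and 9.10 in \cite{HKST}]\label{qc}
Let $f:M\to X$ be a QC homeomorphism between periodic manifolds of Hausdorff dimension $Q$. Then $f^{-1}$ is QC, and both maps preserve null sets. If $U\subset X$ is open and $u,du\in L^Q_{loc}(U)$, then $u\circ f$ and $d(u\circ f)$ belong to $L^Q_{loc}(f^{-1}(U))$, and
$$
\int_{f^{-1}(U)}|d(u\circ f)|^Q\le C\int_U|du|^Q,
$$
with $C$ independent of $U$ and $u$.
\end{fact}

The reference deals with all spaces of locally $Q$-bounded geometry, a class which contains periodic manifolds and their connected open subsets. It is written in terms of upper gradients; for the translation to horizontal derivatives, see Section 11 of \cite{HaK}.

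Let $\alpha$ be a closed $1$-form in $L^Q$ on an open subset of $X$. As $u$ runs through its local primitives, the forms $d(u\circ f)$ patch together into a closed form $f^*\alpha$. By outer regularity, the inequality of Fact \ref{qc} extends to Borel subsets of $U$. Summing over a countable partition, we see that $f^*\alpha\in L^Q$. By construction, $\int_cf^*\alpha=\int_{f(c)}\alpha$ for every loop $c$ in its domain.

\begin{proposition}\label{nonvanishing}
Let $M$ and $X$ be QC equivalent periodic manifolds of Hausdorff dimension $Q$. If $M$ contains a cylinder, then $L^{Q,Q/2}H^2(X)\neq0$.
\end{proposition}

\begin{proof}
Let $f:M\to X$ be QC, and let $(c,\tau,\beta)$ be a cylinder in $M$. The form $\beta$ defines a real cohomology class on the complement of the compact set $K=\supp d\beta$. Transport this class to $X\setminus f(K)$ by the homeomorphism $f$, represent it by a smooth closed form, and cut this form off near $f(K)$. We get a smooth $1$-form $\beta'$ on $X$, closed outside a compact set $K'$, whose period along $f(c_k)$ is $1$ for $k\gg0$ and $0$ for $k\ll0$.

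The closed $2$-form $d\beta'$ belongs to $L^{Q/2}$. Suppose that $d\beta'=d\alpha$ with $\alpha\in L^Q$. Then $\alpha$ is closed outside $K'$, so $f^*\alpha$ is a closed form in $L^Q(M\setminus f^{-1}(K'))$. Fix a bounded connected open neighborhood $U$ of $c$. The sets $\tau^kU$ eventually leave every compact set, and $\tau$ is an isometry. So Lemma \ref{periods}(1) gives
$$
\Big|\int_{f(c_k)}\alpha\Big|=\Big|\int_{c_k}f^*\alpha\Big|\le C(c,U)\,\|f^*\alpha\|_{L^Q(\tau^kU)}\longrightarrow0\quad\text{as }|k|\to\infty.
$$
Thus the period of $\beta'-\alpha$ along $f(c_k)$ tends to $1$ as $k\to+\infty$, and to $0$ as $k\to-\infty$. But $\beta'-\alpha$ is closed on all of $X$, and the loops $f(c_k)$ are freely homotopic, so this period does not depend on $k$. This contradiction shows that the class of $d\beta'$ is nonzero.
\end{proof}

\section{Cohomology with local coefficients}\label{local}

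\begin{proposition}\label{wang}
Let $X=V_\phi$ or $X=S^*V_\phi$, as constructed in the introduction. Then $H^2(X/\Gamma;\ell^p(\Gamma))=0$ for all $p\ge1$.
\end{proposition}

\begin{proof}
Write $\mathcal{L}=\ell^p(\Gamma)$. The bundle $S^*V_\phi/\Gamma\to V_\phi/\Gamma$ has $2$-connected fibre $S^3$, so it induces an isomorphism on $H^2(\,\cdot\,;\mathcal{L})$. It suffices to treat $V_\phi/\Gamma$.

The quotient $Y=W/\Gamma$, for the twisted action, is the mapping torus of $\phi$. The covering $W\to Y$ makes $\mathcal{L}$ a local system on $Y$. One gets $V_\phi/\Gamma$ from $Y$ by removing finitely many $4$-balls and attaching tubes $S^3\times[0,1]$, and the two local systems agree on the common part. Balls, tubes and $3$-spheres have no cohomology in degrees $1$ and $2$. By Mayer--Vietoris,
$$
H^2(V_\phi/\Gamma;\mathcal{L})\cong H^2(Y\setminus\text{balls};\mathcal{L})\cong H^2(Y;\mathcal{L}).
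$$

The local system is trivial on the fibre of $T^3\to Y\to S^1$. Its monodromy around the base is a shift $S$ of $\ell^p(\Gamma)$, which is an invertible isometry. Let $P_k=\phi^*\otimes S-1$, acting on $H^k(T^3;\R)\otimes\mathcal{L}$. The Wang sequence reads
$$
0\to\operatorname{coker}P_1\to H^2(Y;\mathcal{L})\to\ker P_2\to0.
$$
On $H^1(T^3;\R)$, the map $\phi^*$ is diagonalizable, with the same eigenvalues $\mu_1,\mu_2,\mu_3$ as $A$. On $H^2=\bigwedge^2H^1$, it is diagonalizable, with eigenvalues $1/\mu_1,1/\mu_2,1/\mu_3$, because $\det A=1$. Hence $P_1$ and $P_2$ are direct sums of operators $\mu S-1$ with $\mu$ real and $|\mu|\notin\{0,1\}$. Such an operator is inverted by a geometric series, in $\mu S$ if $|\mu|<1$ and in $(\mu S)^{-1}$ if $|\mu|>1$. Therefore $H^2(Y;\mathcal{L})=0$.
\end{proof}

This completes the proofs of Theorems \ref{riemannian} and \ref{main}.

\end{document}
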